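# A Stallings theorem for finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an analogue of Stallings' theorem for all finite groups and separators of every size. Up to a change of scale polynomial in $k$, the following are equivalent for a finite Cayley graph: it has an essential local separator of size at most $k$; its local covering has two ends separated by at most $k$ vertices; the group is locally an amalgam or HNN extension of its own subgroups, of width at most $k$. Some change of scale is necessary. For solvable groups of bounded derived length, and more generally for groups satisfying a fixed law, the conditions characterise the groups that are cyclic or dihedral modulo a normal subgroup of order at most $k$. This solves both open problems of Carmesin, Kontogeorgiou, Kurkofka and Turner. For solvable groups we also describe the structure forced by local separators of polynomial size, with optimal exponents.

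## 1. Introduction

Stallings' theorem [St] says that a finitely generated group has more than one end if and only if it splits over a finite subgroup. Carmesin, Kontogeorgiou, Kurkofka and Turner [CKKT] proposed to extend it to finite groups using local separators and the local coverings of [DJKK]. For a finite nilpotent group $\Gamma$ of class at most $n$ and $r\ge\max\{4^{n+1},20\}$, they proved that the following are equivalent:

- the $r$-local covering of some Cayley graph of $\Gamma$ has two ends separated by at most two vertices;
- some Cayley graph of $\Gamma$ has an $r$-local separator of size at most two, and $|\Gamma|>r$;
- $\Gamma\cong C_i\times C_j$ with $i>r$ and $j\le2$.

They posed two problems: extend this to solvable groups, and extend it to separators of size at least three. They also noted that alternating groups have local cutvertices at arbitrarily large scales. So a theorem for all finite groups needs a different kind of algebraic conclusion.

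To my knowledge theirs is the best previous result. Jacobs, Knappe and Kurkofka [JKK] have since defined local separations of every order. They relate these to separations of the local covering under a hypothesis on the covering, which is guaranteed only for order at most two. DeVos and Mohar [DM] described the genuine, as opposed to local, small separations of vertex-transitive graphs.

### Definitions

Throughout, $\Gamma$ is a finite group, $S=S^{-1}\not\ni1$ is a generating set, $G=\operatorname{Cay}(\Gamma,S)$, and $r\ge2$ and $k\ge1$ are integers. A *relation* of $\Gamma$ is a word in $S$ that equals $1$.

**Local coverings.** An *$r$-faithful cover* is an epimorphism $p\colon\Delta\to\Gamma$, with a lift of $S$ that generates $\Delta$, such that every relation of $\Gamma$ of length at most $r$ holds in $\Delta$. Distinct elements of a fibre of $p$ are then at distance greater than $r$. The largest such cover is
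$$\Gamma_r=\langle S\mid\text{all relations of }\Gamma\text{ of length}\le r\rangle .$$
Its Cayley graph $G_r$ is the *$r$-local covering* of $G$.

**Local separations** (following [JKK]). An *$r$-local separation* of *order* $|X|$ consists of a vertex set $X$ and a partition $E_1\sqcup E_2$ of the edges with exactly one end in $X$. We require that whenever a cycle of length at most $r$ leaves $X$ through $E_i$, it next re-enters $X$ through the same $E_i$.

Its *crossing function* $c$ is defined on oriented edges. It is $1$ on edges of $E_2$ directed out of $X$, it is $-1$ on their reverses, and it is $0$ elsewhere. Write $c(W)$ for its sum along a walk $W$. Then $c(W)=0$ for all closed walks of length at most $r$. The separation is *essential* if $c(W)\ne0$ for some closed walk $W$. This holds, for example, if $G-X$ is connected and some vertex of $X$ meets both $E_1$ and $E_2$.

In the inessential case $c$ is the gradient of a function, whose level sets exhibit the separation as a union of genuine separations. These must be excluded, because the neighbourhood of a vertex always gives one.

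**Splittings.** Let $\Delta$ be a group generated by $S$. A *splitting* of $\Delta$ is an action on a tree $T$ with no leaves, no inversions and exactly one orbit of edges. Equivalently, it is a decomposition as a nontrivial amalgam or an HNN extension over an edge stabiliser $C$.

The *width* of the splitting is $|C|\cdot m$, where $m$ is the least number of edges in a subtree $T_0$ that meets $sT_0$ for all $s\in S$. Since $\Delta$ fixes no vertex, $m\ge1$. So the width bounds $|C|$.

**Local splittings.** Let $\Phi$ be one of the following groups built from subgroups of $\Gamma$:

- $A*_CB$, where $A,B\le\Gamma$ and $C$ is a proper subgroup of both;
- $\langle A,t\mid t^{-1}at=\gamma^{-1}a\gamma\ (a\in C)\rangle$, where $\gamma\in\Gamma$ and $C,\gamma^{-1}C\gamma\le A\le\Gamma$.

We say that $(\Gamma,S)$ *splits $r$-locally* as $\Phi$ if some lift of $S$ makes the natural map $\Phi\to\Gamma$ an $r$-faithful cover. The width is measured with respect to that lift.

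For example, $C_i\times C_2$ splits $(i-1)$-locally as the HNN extension $\mathbb Z\times C_2$, with width 2. The simple group $A_5=\langle a,b\mid a^3,b^2,(ab)^5\rangle$ splits 9-locally as $C_3*C_2$, with width 1.

### Results

Put $\alpha=\log_23<1.585$, and consider three properties of $(\Gamma,S)$.

- $\mathrm{Sep}(r,k)$: $G$ has an essential $r$-local separation of order at most $k$.
- $\mathrm{End}(r,k)$: $G_r$ has two ends separated by at most $k$ vertices.
- $\mathrm{Split}(r,k)$: $(\Gamma,S)$ splits $r$-locally with width at most $k$.

**Theorem 1.** *Let $\Gamma$ be any finite group with any generating set $S$.*

*(a) If $\mathrm{Sep}(r,k)$ holds, then $\mathrm{End}(\rho,k')$ and $\mathrm{Split}(\rho,k')$ hold for some $1\le k'\le k$ and $\rho\ge2$ with*
$$\rho+1\ \ge\ (k'/k)^\alpha(r+1).$$

*(b) If $r\ge4k$ and either $\mathrm{End}(r,k)$ or $\mathrm{Split}(r,k)$ holds, then $\mathrm{Sep}(\lfloor r/2k\rfloor,k)$ holds.*

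Nothing is lost in the size of the separator, and the loss of scale does not depend on $\Gamma$ or $S$. Example 7.1 shows that (a) must lose a factor of at least $k/2$, even for arbitrarily large $r$.

The next theorem solves both problems of [CKKT], with no change of scale. A *law* of $\Gamma$ is a nontrivial reduced word in two variables that vanishes on all pairs of elements.

**Theorem 2.** *Let $|\Gamma|>kr$, and assume one of the following:*

- **(N)** *$\Gamma$ is nilpotent of class at most $n$, where $n\ge1$, and $r\ge3\cdot2^n$;*
- **(S)** *$\Gamma$ is solvable of derived length at most $d$, and $r\ge\beta_dk$, where $\beta_d$ is a constant depending only on $d$;*
- **(L)** *$\Gamma$ has a law of length $\ell$, and $r\ge6\ell k^\alpha$.*

*Then the following are equivalent:*

1. *some Cayley graph of $\Gamma$ satisfies $\mathrm{End}(r,k)$;*
2. *some Cayley graph of $\Gamma$ satisfies $\mathrm{Sep}(r,k)$;*
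3. *$\Gamma$ has a normal subgroup $N$ with $|N|\le k$ and $\Gamma/N$ cyclic or dihedral.*

In (N) the bound on $r$ does not depend on $k$. In (S) the linear dependence is optimal (Example 7.2). Larger separators in solvable groups are governed by crystallographic groups, that is, discrete cocompact groups of Euclidean isometries.

**Theorem 3.** *For all $d,m\ge1$ there is $\varepsilon>0$ with the following property. Let $\Gamma$ be solvable of derived length at most $d$, and suppose $\mathrm{Sep}(r,k)$ holds with $k\le\varepsilon r^m$. Then $\Gamma$ has a normal subgroup $N$ with $|N|\le k$ and $\Gamma/N\cong\Pi/\Lambda$. Here $\Pi$ is crystallographic, $1\le\dim\Pi\le m$, and $\Lambda$ is a normal subgroup of translations.*

The exponent $m$ is optimal (Example 7.2).

**Methods.** Section 2 adapts the uncrossing method of Dunwoody and Krön [Du, Kr, DK]. The main new step for Theorem 1 is Lemma 3.1. It finds a scale at which a local separator is compact enough to lift to a finite separator of the covering. Case (L) is a finite counterpart of the theorem of Druţu and Sapir [DS] that laws obstruct cut-points in asymptotic cones. Theorem 3 is proved independently of Theorem 1.

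We use three standard facts about actions on trees without inversions.

- **(T1)** If $s_1,\dots,s_n$ generate the group, and each $s_i$ and each $s_is_j$ fixes a vertex, then the group fixes a vertex [Se, I.6.5].
- **(T2)** If the quotient graph is a tree, then the vertex stabilisers generate the group [Se, I.5.4].
- **(T3)** Two hyperbolic elements freely generate a free group if their axes are disjoint or meet in a segment shorter than both translation lengths [CM, §2].

## 2. Cuts and splittings

Let $H=\operatorname{Cay}(\Delta,S)$ have edge set $E$. For $P\subseteq E$ write $P^*=E\setminus P$, and let $\partial P$ be the set of vertices incident with both $P$ and $P^*$. Call $P$ a *cut* if its *order* $|\partial P|$ is finite.

If $X$ is a finite vertex set and $D$ is one of the finitely many components of $H-X$, let $E_D$ be the set of edges meeting $D$. This is a cut whose boundary consists of neighbours of $D$ in $X$.

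A nonempty family $\mathcal F$ of cuts is *admissible* if

- it is $\Delta$-invariant and closed under complements;
- all its members are infinite;
- whenever a member is the disjoint union of two cuts, one of them is in $\mathcal F$.

**Lemma 2.1.** *Let $\mathcal F$ be admissible, and let $k$ be the least order of a member. Then $\Delta$ has a splitting $T$ of width at most $k$. Moreover there are $P\in\mathcal F$ and an equivariant map $\nu\colon E\to V(T)$ such that $P=\nu^{-1}(T^+)$, where $T^+$ is a component of $T$ minus an edge.*

*Proof.* Call the members of order $k$ *thin*. Two cuts $P,Q$ are *nested* if one of the four *corners* $P\cap Q$, $P\cap Q^*$, $P^*\cap Q$, $P^*\cap Q^*$ is empty. Otherwise they *cross*.

*Finiteness.* Let $P$ be thin and $X=\partial P$. Then $P$ is the disjoint union of a finite set and finitely many sets $E_D$. One such $E_D$ lies in $\mathcal F$, so by minimality every vertex of $X$ has a neighbour in $D$. The same holds for $P^*$. Hence, for each $x\in X$, the set $X$ is a minimal $a$–$b$ separator for two neighbours $a,b$ of $x$.

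A graph has only finitely many minimal $a$–$b$ separators of size $k$ (cf. [TW]). Indeed, each contains a vertex of a fixed $a$–$b$ path, and we may delete that vertex and use induction. So each vertex lies in the boundary of finitely many thin cuts. By transitivity these boundaries have bounded diameter.

Suppose $\partial P$ and $\partial Q$ lie in disjoint balls $B_P$ and $B_Q$. After taking complements if necessary, all edges meeting $B_Q$ lie in $P^*$ and all edges meeting $B_P$ lie in $Q^*$. Then $P\cap Q$ has empty boundary, so it is empty. It follows that the number $n(P)$ of thin cuts crossing a thin cut $P$ is finite.

*Uncrossing.* Choose a thin $P$ with $n(P)$ minimal, and suppose it crosses a translate $Q$. Each of $P,P^*,Q,Q^*$ contains a corner in $\mathcal F$. So two opposite corners lie in $\mathcal F$, say $R_1=P\cap Q$ and $R_2=P^*\cap Q^*$ (replace $Q$ by $Q^*$ if necessary). A vertex-by-vertex count gives
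$$|\partial R_1|+|\partial R_2|\le|\partial P|+|\partial Q|,$$
so both are thin.

A cut nested with $P$ or with $Q$ is nested with at least one $R_i$. If a cut is nested with both, then it or its complement lies inside a corner, so it is nested with both $R_i$. Finally, $P$ crosses $Q$ but neither $R_i$. Hence $n(R_1)+n(R_2)<n(P)+n(Q)=2n(P)$, a contradiction.

*The tree.* The bipartitions $\{gP,gP^*\}$ of $E$ are therefore pairwise nested. Only finitely many separate two given edges, since their boundaries meet a fixed path between those edges. The structure tree construction [DD, II.1] now gives a $\Delta$-tree $T$ and an equivariant map $\nu\colon E\to V(T)$ under which the edges of $T$ correspond bijectively to these bipartitions.

The stabiliser $C$ of $\{P,P^*\}$ acts freely on $\partial P$, so it is finite. A leaf of $T$ would have finite stabiliser, and hence finite preimage under $\nu$. But this preimage would lie in $\mathcal F$. So there are no leaves.

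Let $T_0$ be the subtree spanned by the images of the edges at $1$. It meets $sT_0$ in $\nu(\{1,s\})$. It contains the edge corresponding to $gP$ exactly when $1\in g\partial P$, so it has $k/|C|$ edges. If there are inversions, subdivide every edge of $T$. This halves $|C|$ and doubles the number of edges of $T_0$. ∎

**Corollary 2.2.** *$H$ has two ends separated by at most $k$ vertices if and only if $\Delta$ has a splitting of width at most $k$.*

*Proof.* For the forward direction, apply Lemma 2.1 to the family of cuts $P$ with both $P$ and $P^*$ infinite.

Conversely, fix an edge $e$ of $T$ and put $X=\{g:e\in gT_0\}$. The size of $X$ is the width. For $g\notin X$, the subtree $gT_0$ lies on one side of $e$, and adjacent vertices outside $X$ give the same side. The subtrees $gT_0$ are finite and cover $T$, and both sides of $e$ are infinite. So each side occurs for infinitely many $g$. ∎

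## 3. Proof of Theorem 1(a)

A *cochain* is an antisymmetric integer function on oriented edges. It is *$\rho$-closed* if it sums to zero on all closed walks of length at most $\rho$, and *exact* if it does so on all closed walks. A set $X$ *carries* it if it vanishes on all edges with no end in $X$.

Call $(X,\rho)$ *feasible* if $X$ carries a cochain on $G$ that is $\rho$-closed but not exact. This forces $X\ne\emptyset$ and $\rho<|\Gamma|$. By $\mathrm{Sep}(r,k)$ there is a feasible pair $(X,r)$ with $|X|\le k$.

Among all feasible pairs with $|X|\le k$, choose $(X,\rho)$ maximising
$$M=\frac{\rho+1}{|X|^\alpha},$$
and let $c$ be a cochain witnessing feasibility. Put $k'=|X|$. The inequality in Theorem 1(a) holds by this choice. Also $\rho\ge2$, since every cochain is 2-closed.

**Lemma 3.1.** *There is a tree with vertex set $X$ whose edges $xy$ satisfy $\sum d_G(x,y)\le\rho/2$.*

*Proof.* We first show that every partition $X=Y\sqcup Z$ into nonempty sets satisfies
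$$2\,d_G(Y,Z)\le M|Y|^\alpha. \tag{1}$$
Let $c_Y$ agree with $c$ on the edges meeting $Y$ and vanish elsewhere. Then $c-c_Y$ is carried by $Z$. Put $\rho'=\min\{\rho,\,2d_G(Y,Z)-1\}$. A closed walk of length at most $\rho'$ misses $Y$ or misses $Z$, and in either case $c_Y$ sums to zero on it.

If $c_Y$ were exact, then $c-c_Y$ would make $(Z,\rho)$ feasible, contradicting maximality. So $(Y,\rho')$ is feasible, and
$$\rho'+1\le M|Y|^\alpha<\rho+1.$$
Thus $\rho'=2d_G(Y,Z)-1$, and (1) follows.

Start with the edgeless forest on $X$. Repeatedly take a component with the fewest vertices and join it to another component by a shortest possible edge. We claim that a component with $n$ vertices always has total length at most $M(n^\alpha-n)/2$.

Suppose a step merges components of sizes $a\le b$. By (1), the new edge has length at most $Ma^\alpha/2$. The claim is preserved because
$$2a^\alpha+b^\alpha\le(a+b)^\alpha .$$
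This inequality holds since $(1+t)^\alpha-t^\alpha$ is increasing and equals $2$ at $t=1$.

The final tree has integer length less than $M|X|^\alpha/2=(\rho+1)/2$, and hence at most $\rho/2$. ∎

**Lifting the separator.** Let $p\colon\Delta=\Gamma_\rho\to\Gamma$ have kernel $K$. Realise the edges of the tree by geodesics in $G$, and lift them one after another to $H=G_\rho$. This gives a set $\tilde X$ of diameter at most $\rho/2$ that maps bijectively to $X$. Distinct points of a fibre are more than $\rho$ apart, so
$$\text{every vertex of }p^{-1}(X)\text{ within distance }\rho/2\text{ of }\tilde X\text{ lies in }\tilde X. \tag{2}$$

Let $\tilde c$ be the pullback of $c$ on the edges meeting $\tilde X$, and zero elsewhere. By (2), a closed walk $W$ of length at most $\rho$ that meets $\tilde X$ has $\tilde c(W)=c(pW)=0$. So $\tilde c$ is $\rho$-closed. Since $\Delta$ is presented by relations of length at most $\rho$, the cochain $\tilde c$ is exact. Write $\tilde c(g,g')=h(g')-h(g)$. The function $h$ has a constant value $h(D)$ on each component $D$ of $H-\tilde X$.

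Again by (2), each edge of $G$ meeting $X$ has exactly one lift meeting $\tilde X$. So if $W$ is a walk from $1$ to $z\in K$, then
$$\sum_{\kappa\in K}\bigl(h(\kappa z)-h(\kappa)\bigr)=\sum_{\kappa\in K}\tilde c(\kappa W)=c(pW). \tag{3}$$
As $c$ is not exact, this is nonzero for some $z$.

**Choosing the splitting.** An arbitrary splitting of $\Delta$ might become trivial in $\Gamma$, so we choose one using (3). For a cut $P$ of $H$, an edge $e$, and $z\in K$, put
$$\chi_P(z)=\sum_{\kappa\in K}\bigl(1_P(\kappa ze)-1_P(\kappa e)\bigr).$$
For any edges $e,e'$ we have $1_P(ge)=1_P(ge')$ for all but finitely many $g$. So the sum is finite. Moreover, a sum of the form $\sum_\kappa(f(\kappa z)-f(\kappa))$ is unchanged when $f$ is altered at finitely many points. So $\chi_P$ does not depend on $e$.

Reindexing shows that $\chi_P\colon K\to\mathbb Z$ is a homomorphism and that $\chi_{gP}(z)=\chi_P(g^{-1}zg)$. Also $\chi_P$ is additive over disjoint unions, vanishes for finite $P$, and satisfies $\chi_{P^*}=-\chi_P$.

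Take $e$ incident with $1$. Then $h(\kappa)=\sum_Dh(D)1_{E_D}(\kappa e)$ for all but finitely many $\kappa$. So (3) shows that $\chi_{E_D}\ne0$ for some $D$. Hence
$$\mathcal F=\{P:\chi_P\ne0\}$$
is admissible and has a member of order at most $k'$. Take $T,P,\nu,T^+$ from Lemma 2.1. Corollary 2.2 gives $\mathrm{End}(\rho,k')$.

We claim that $K\backslash T$ is not a tree. Suppose $z\in K$ fixes a vertex $v$. Edge stabilisers are finite, so $1_P(\kappa e)=1_{T^+}(\kappa\nu(e))$ equals $1_{T^+}(\kappa v)$ for all but finitely many $\kappa$. Therefore
$$\chi_P(z)=\sum_\kappa\bigl(1_{T^+}(\kappa zv)-1_{T^+}(\kappa v)\bigr)=0.$$
Since $\chi_P\neq0$, the claim follows from (T2).

**Descending to $\Gamma$.** The splitting writes $\Delta$ as $\tilde A*_{\tilde C}\tilde B$, or as an HNN extension of $\tilde A$ over $\tilde C$ with stable letter $\tilde t$. Let $A,B,C,\gamma$ be the images of $\tilde A,\tilde B,\tilde C,\tilde t$ in $\Gamma$. Form the corresponding amalgam or HNN extension $\Phi$. Then $p$ factors through an epimorphism $\Delta\to\Phi$, so $\Phi\to\Gamma$ is a $\rho$-faithful cover.

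In the amalgam case, $K\backslash T$ has vertex set $\Gamma/A\sqcup\Gamma/B$ and edge set $\Gamma/C$. If $C=B$, then $A=\Gamma$ and this graph is a star, contrary to the claim. So $C\ne B$, and likewise $C\ne A$.

Finally, $|C|\le|\tilde C|$, and the equivariant map from $T$ to the Bass–Serre tree of $\Phi$ sends $T_0$ to a subtree with no more edges. So the width is at most $k'$, which proves $\mathrm{Split}(\rho,k')$. ∎

## 4. Proof of Theorem 1(b)

Write $B(v,\delta)$ for the subgraph induced by the vertices within distance $\delta$ of $v$.

**Lemma 4.1.** *All vertices of $G$ at distance more than $2\delta$ from $v$ lie in the same component of $G-B(v,\delta)$.*

*Proof.* Call a component *deep* if it contains such a vertex, and suppose there are at least two. Let $D$ be a smallest one, and take $v'\in D$ with $d(v,v')>2\delta$. Then $B(v',\delta)\subseteq D$. The graph $G-D$ is connected, so it lies in one component of $G-B(v',\delta)$.

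By transitivity, $G-B(v',\delta)$ has two components with at least $|D|$ vertices each. One of them lies in $D\setminus B(v',\delta)$, a contradiction. ∎

By Corollary 2.2, either hypothesis of Theorem 1(b) gives an $r$-faithful cover $p\colon\Delta\to\Gamma$ whose Cayley graph $H$ has two ends separated by a set $X$ with $|X|\le k$. Let $D$ be an infinite component of $H-X$. Its complement is also infinite. Let $c$ be the gradient of $1_D$, and put
$$\rho=\lfloor r/2k\rfloor\ge2,\qquad \delta=(k-1)\lfloor\rho/2\rfloor,\qquad R=2\delta+\lfloor\rho/2\rfloor .$$
Since $2R+1\le r$, the map $p$ is an isomorphism on balls of radius $R$.

Join two points of $X$ when their distance is at most $\rho/2$, and call the resulting components *clusters*. No edge meets two clusters. So $c=\sum_Yc_Y$, where $c_Y$ is the restriction of $c$ to the edges meeting the cluster $Y$.

Fix a cluster $Y$ and $y\in Y$, so that $Y\subseteq B(y,\delta)$. A cycle of length at most $\rho$ that meets $Y$ lies in $B(y,R)$ and meets no other cluster. Hence $Y$, with $E_2$ the set of edges from $Y$ to $D$, is a $\rho$-local separation of $H$ with crossing function $c_Y$. The isomorphism $B(y,R)\to B(p(y),R)$ carries it to a $\rho$-local separation of $G$.

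Suppose this separation of $G$ is inessential. Its crossing function is then the gradient of a function $f$ that is constant on each component of $G-B(p(y),\delta)$. By Lemma 4.1 we may take $f=0$ outside $B(p(y),2\delta)$. Transport $f$ to $B(y,R)$ and extend it by zero. As $R>2\delta$, the result is a finitely supported function on $H$ with gradient $c_Y$.

If this happened for every cluster, then $1_D$ would be constant outside a finite set, which is false. So some cluster gives $\mathrm{Sep}(\rho,k)$. ∎

## 5. Groups with a law

**Lemma 5.1.** *Suppose $\Delta=\langle S\rangle$ has a splitting whose edge stabilisers have order at most $k$. Then one of the following holds:*

- *$\Delta$ has a normal subgroup of order at most $k$ with quotient $\mathbb Z$ or $D_\infty$;*
- *two elements of length at most $2\lfloor\log_2k\rfloor+6$ freely generate a free group.*

*Proof.* If $T$ is a line, the kernel of the action gives the first alternative. So suppose it is not. By (T1) there is a hyperbolic element $g$ of length at most 2. Let $L$ be its axis and $\tau$ its translation length. As $\Delta$ is edge-transitive and $T\neq L$, some $s\in S$ has $sL\ne L$. Put $j=\lfloor\log_2k\rfloor+1$.

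For a vertex $x\in L$, let $U_i$ be the pointwise stabiliser of the segment $[x,g^ix]$. Since $|U_1|\le k<2^j$, we have $U_i=U_{i+1}$ for some $1\le i\le j$. But $U_{i+1}=U_i\cap gU_ig^{-1}$. So $g$ normalises $U_i$, and $U_i$ fixes $L$ pointwise. Hence $U_j$ fixes $L$ pointwise, for every choice of $x$.

Suppose $L\cap sL$ contains a segment $[x,g^{j+1}x]$. Then one of the elements $g'=sg^{\pm1}s^{-1}$ agrees with $g$ on $[x,g^jx]$. So $g^{-1}g'$ fixes $L$, and $g'$ preserves $L$. This is impossible, since the axis of $g'$ is $sL\neq L$.

Thus $L\cap sL$ is empty or shorter than $(j+1)\tau$. By (T3), the elements $g^{j+1}$ and $sg^{j+1}s^{-1}$ are free. Their lengths are at most $2j+4$. ∎

**Corollary 5.2.** *Suppose $\Gamma$ has a law of length $\ell$, and $\mathrm{End}(r,k)$ holds with $r\ge\ell(2\lfloor\log_2k\rfloor+6)$. Then $\Gamma$ is cyclic or dihedral modulo a normal subgroup of order at most $k$. In particular this applies when $r\ge6\ell k$.*

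*Proof.* Apply Corollary 2.2 and Lemma 5.1 to $\Gamma_r$. Substituting the two short elements of the second alternative into the law gives a relation of $\Gamma$ of length at most $r$. This relation holds in $\Gamma_r$, so the elements are not free. Hence the first alternative holds, and it passes to the finite quotient $\Gamma$. ∎

## 6. Solvable groups

Let $c$ be the crossing function of an essential $r$-local separation with separator $X$, where $|X|\le k$. Solvability is not used before §6.3.

### 6.1 A crystallographic cover

For $x\in\Gamma$ and a word $w$, let $c(x,w)$ be the sum of $c$ along the walk from $x$ labelled $w$. Bars denote images in $\Gamma$. Since $c(x,ww')=c(x,w)+c(x\bar w,w')$, the map
$$w\mapsto\bigl(c(\cdot,w),\bar w\bigr)\in\mathbb Z^\Gamma\rtimes\Gamma$$
is multiplicative. Its image $\hat\Gamma$ is an $r$-faithful cover of $\Gamma$. The kernel $\Lambda\le\mathbb Z^\Gamma$ of this cover is free abelian.

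Put $h(g)=c(1,g)$ for $g\in\hat\Gamma$. For $\lambda\in\Lambda$ and $s\in S$ we have
$$h(\lambda g)=h(\lambda)+h(g),\qquad h(gs)-h(g)=c(\bar g,s),\qquad c(\bar g,\lambda)=h(g\lambda g^{-1}). \tag{4}$$
As the separation is essential, $h$ does not vanish identically on $\Lambda$.

Let $Z$ be the centraliser of $\Lambda$ in $\hat\Gamma$. Its centre has finite index, so its commutator subgroup is finite by Schur's theorem. Thus the torsion elements of $Z$ form a finite subgroup $F$, normal in $\hat\Gamma$, and $Z/F$ is free abelian.

Since $F\cap\Lambda=1$, the finite-index normal subgroup $Z/F$ is its own centraliser in $\Pi=\hat\Gamma/F$. By Zassenhaus' characterisation (see [Sz, Ch. 2]), this says that $\Pi$ is crystallographic with translation subgroup $Z/F$. Its dimension is $\operatorname{rank}\Lambda\ge1$. Let $N\cong F$ be the image of $F$ in $\Gamma$. Then
$$\Gamma/N\cong\Pi/\Lambda .$$

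**Lemma 6.1.** *We have $|N|\le k$. Moreover there are a set $X'\subseteq\Gamma$ with $|X'|\le k$ and a function $\varphi\colon\hat\Gamma\to\mathbb Z$ that factors through $\Pi$, such that*

- *$\varphi(\lambda g)=h(\lambda)+\varphi(g)$ for all $\lambda\in\Lambda$;*
- *$\varphi(gs)=\varphi(g)$ whenever $s\in S$ and $\bar g,\bar gs\notin X'$.*

*Proof.* Put $h^+(g)=h(g)+1_X(\bar g)$. By the definition of $c$, we have $h(gs)\le h^+(g)$ for all $s\in S\cup\{1\}$.

For $1\le j\le|F|$, let $h_j(g)$ be the $j$th smallest of the numbers $h(fg)$, $f\in F$, counted with multiplicity. Define $h_j^+$ likewise from $h^+$. These functions are $F$-invariant. Since $F$ centralises $\Lambda$, they increase by $h(\lambda)$ when $g$ is replaced by $\lambda g$. Sorting preserves termwise inequalities, so
$$h_j(gs)\le h_j^+(g)\qquad(s\in S\cup\{1\}). \tag{5}$$

Hence $\omega_j=h_j^+-h_j$ descends to a nonnegative, $N$-invariant integer function on $\Gamma$. Also
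$$\sum_j\sum_{x\in\Gamma}\omega_j(x)=|F|\,|X|.$$
Choose $j$ with $\sum_x\omega_j(x)\le k$. Put $\varphi=h_j$, and let $X'$ be the support of $\omega_j$. Applying (5) in both directions along an edge gives the second property.

As $\varphi$ is not constant, $X'$ is nonempty. It is a union of cosets of $N$, so $|N|\le k$. ∎

### 6.2 Commuting elements force large separators

Call $\Omega\subseteq\Pi$ *good* if $t$ commutes with $st's^{-1}$ for all $t,t'\in\Omega$ and $s\in S$. Every set of translations is good. The following proof is a majority argument of the kind used in linearity testing [BLR].

**Lemma 6.2.** *If $\Omega$ is good and its elements have length at most $L\le r/2$, then $|\Omega|\le4k(L+3)$.*

*Proof.* Suppose not. Represent the elements of $\Omega$ by words of length at most $L$. These words have distinct values in $\Gamma$, because relations of length at most $2L$ hold in $\hat\Gamma$.

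Fix $g\in\hat\Gamma$ and a word $w$ of length at most $L+2$. The walk from $\bar g\bar t$ labelled $w$ meets $X'$ for at most $k(L+3)$ elements $t\in\Omega$. So for uniformly random $t\in\Omega$,
$$\Pr[\varphi(gtw)\ne\varphi(gt)]<\tfrac14. \tag{6}$$

Let $s\in S$, and choose $t,t'\in\Omega$ independently and uniformly. In $\Pi$ we have
$$gt\cdot(st's^{-1})=gst'\cdot(s^{-1}t).$$
Apply (6) to the left side with $t'$ fixed, and to the right side with $t$ fixed. This gives
$$\Pr[\varphi(gt)=\varphi(gst')]>\tfrac12 .$$

If two independent random variables agree with probability greater than $\frac12$, then there is a value that each takes with probability greater than $\frac12$. Indeed, the first takes some value with probability $a>\frac12$. If the second took it with probability $b\le\frac12$, they would agree with probability at most $ab+(1-a)(1-b)\le\frac12$.

So $\varphi(gt)$ has a majority value $\psi(g)$, and $\psi(gs)=\psi(g)$ for all $g$ and $s$. Thus $\psi$ is constant. But $\psi(\lambda g)=h(\lambda)+\psi(g)$, and $h(\lambda)\ne0$ for some $\lambda\in\Lambda$. This is a contradiction. ∎

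### 6.3 Finding commuting elements

In this subsection $\Pi$ is any solvable crystallographic group of derived length at most $e$ and positive dimension. Lengths refer to any finite symmetric generating set $S$. Implied constants depend only on $e$ and, in Lemma 6.4, on $m$.

Every abelian normal subgroup of $\Pi$ consists of translations. To see this, suppose it contains an element with linear part $U$. It then contains the translation by $(U-1)v$ for each lattice vector $v$. Commutativity gives $(U-1)^2=0$, so $U=1$ because $U$ is orthogonal.

The next lemma is a quantitative form of Milnor's argument on the growth of solvable groups [Mi].

**Lemma 6.3.** *For each integer $J\ge1$, either $\Pi$ has a nontrivial translation of length $O(J)$, or it has a good subgroup containing $2^J$ elements of length $O(J^2)$.*

*Proof.* Start with a nontrivial generator $a$. If $a$ fails to commute with some $gag^{-1}$ with $|g|\le2J+1$, replace $a$ by their commutator, and repeat. Each replacement moves one step down the derived series. So after fewer than $e$ steps we obtain $a\ne1$, of length $O(J)$, that commutes with all these conjugates.

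Put $A_j=\langle gag^{-1}:|g|\le j\rangle$. Then $A_J$ commutes with $A_{J+1}$, so $A_J$ is abelian and good.

If $A_{j-1}=A_j$ for some $1\le j\le J$, then this subgroup is normal, and $a$ is a translation. Otherwise, choose for each such $j$ a defining generator $b_j$ of $A_j$ outside $A_{j-1}$. The $2^J$ subproducts of $b_1\cdots b_J$ are distinct, as one sees from the largest index at which two of them differ. ∎

**Lemma 6.4.** *There are $\eta>0$ and $L_0$, depending only on $e$ and $m$, with the following property. If $\dim\Pi\ge m\geq1$ and $L\ge L_0$, then $\Pi$ has a good set of at least $\eta L^m$ elements of length at most $L$.*

*Proof.* By Minkowski's theorem, the finite subgroups of $\mathrm{GL}_m(\mathbb Z)$ have order at most some $\mu=\mu(m)$.

If $\dim\Pi=m$, the translation subgroup has index at most $\mu$. It is therefore generated by elements of length at most $2\mu$. Products of powers of $m$ independent ones give the required set.

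Now let $n=\dim\Pi>m$, and put $J=\lceil m\log_2L\rceil$. We will find either

- a good set of at least $2^J/\mu$ elements of length $O(J^2)$, or
- $m+1$ independent translations of length $O(J)$.

Either suffices for large $L$. In the second case there are at least $(L/O(\log L))^{m+1}$ translations of length at most $L$.

Suppose we have found $i$ independent translations of length $O(J)$, where $0\le i\le m$. Let $V\le\mathbb R^n$ be their span. If the linear part of some generator does not preserve $V$, conjugating by that generator gives a further independent translation. So assume that $V$ is invariant.

The image $\Pi'$ of $\Pi$ in $\operatorname{Isom}(\mathbb R^n/V)$ is crystallographic of positive dimension, because $V$ is spanned by lattice vectors. We have an embedding
$$\Pi\hookrightarrow\Pi'\times\operatorname{Isom}(\mathbb R^n/V^\perp).$$
Let $\Pi_0$ be the normal subgroup of elements whose linear part is trivial on $V$. It has index at most $\mu$, and it acts on $\mathbb R^n/V^\perp$ by translations.

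Apply Lemma 6.3 to $\Pi'$, and lift the resulting elements to $\Pi$ using the same words. If we get a translation of $\Pi'$, then some power of its lift, with exponent between $1$ and $\mu$, lies in $\Pi_0$. This power is a translation outside $V$ of length $O(J)$, so we can increase $i$.

Otherwise we get $2^J$ elements of a good subgroup $A'\le\Pi'$. At least $2^J/\mu$ of their lifts $t$ lie in one coset of $\Pi_0$. Fix one of these lifts, $t_0$. The elements $t_0^{-1}t$ lie in $\Pi_0$, map into $A'$, and have length $O(J^2)$. They form a good set, since the required commutators vanish in both factors. ∎

### 6.4 Proofs of Theorems 3 and 2

*Proof of Theorem 3.* Take $\Pi,\Lambda,N$ from §6.1. By Lemma 6.1, $|N|\le k$. The group $\Pi$ has derived length at most $d+1$.

Suppose $\dim\Pi\ge m+1$. Let $\eta,L_0$ be the constants of Lemma 6.4 for $d+1$ and $m+1$, and put $L=\lfloor r/2\rfloor$. If $\varepsilon$ is small, then $1\le k\le\varepsilon r^m$ forces $L\ge L_0$. Lemmas 6.2 and 6.4 give
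$$\eta L^{m+1}\le4k(L+3)\le4\varepsilon r^m(L+3).$$
This is false when $\varepsilon$ is small enough in terms of $d$ and $m$. ∎

*Proof of Theorem 2.* The free group of rank two is not solvable, so all groups of derived length at most $d$ share a law, of length $\ell_d$ say. Put $\beta_d=\max\{6\ell_d,1/\varepsilon\}$, with $\varepsilon$ from Theorem 3 for $m=1$.

In case (N), the left-normed commutators of weight $n+1$ in $S$ have length $3\cdot2^n-2\le r$. They therefore vanish in $\Gamma_r$, so $\Gamma_r$ is nilpotent.

*(3) implies (1) and (2).* The group $\Gamma/N$ has a Cayley graph that is a cycle, of length $|\Gamma/N|>r$. Let $S$ consist of $N\setminus\{1\}$ and all preimages of its generators. Then $G$ is a ring of cliques of size $|N|$, with consecutive cliques completely joined.

Taking $X=N$, with $E_2$ the edges to the next clique, gives $\mathrm{Sep}(r,k)$. The corresponding two-way infinite chain of cliques covers $G$. Closed walks of length at most $r$ lift to closed walks in it, and its cycles are generated by triangles. So it is $G_r$, and $\mathrm{End}(r,k)$ holds.

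*(1) implies (3).* In cases (S) and (L), use Corollary 5.2. In case (N), $\Gamma_r$ has no nonabelian free subgroup, so use Corollary 2.2 and Lemma 5.1.

*(2) implies (3).* In case (L), Theorem 1(a) gives $\mathrm{End}(\rho,k')$ with $k'\le k$ and $\rho+1>6\ell k'^{\alpha}$. Hence $\rho\ge6\ell k'$, and Corollary 5.2 applies.

In case (S), apply Theorem 3 with $m=1$. The one-dimensional crystallographic groups are $\mathbb Z$ and $D_\infty$.

In case (N), the group $\hat\Gamma$ of §6.1 is a quotient of $\Gamma_r$, so it is nilpotent. Its elements act on $\Lambda$ unipotently and with finite order, hence trivially. By the last identity in (4), $\Lambda\le\mathbb Z^\Gamma$ consists of constant functions. Thus $\dim\Pi=1$, and Lemma 6.1 completes the proof. ∎

## 7. Sharpness

**Example 7.1 (a change of scale is necessary).** *For every $k\ge3$ and every even $q\ge4$, there is a finite Cayley graph that satisfies $\mathrm{Sep}(kq-1,k)$, although $G_\rho$ has at most one end for all $\rho\ge2q$.*

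Let $\Theta=\langle x,y\mid x^q,y^q,(xy)^{kq/2}\rangle$, a hyperbolic triangle group. Its Cayley graph is the 1-skeleton of a tiling of the hyperbolic plane by regular $q$-gons and $kq$-gons with a common side length. A closed curve enclosing a convex polygon is at least as long as its perimeter. So cycles shorter than $kq$ enclose only $q$-gons, and all relations shorter than $kq$ hold in $C_q*C_q$. Since $\Theta$ is residually finite, it has a finite quotient $\bar\Theta$ with the same property.

Let $\Gamma\le\bar\Theta\times\mathbb Z/kq$ be generated by $x=(x,1)$ and $y=(y,1)$. A relation of $\Gamma$ shorter than $kq$ holds in $C_q*C_q$ and has exponent sum zero. Hence
$$\Gamma_\rho=\langle x,y\mid x^q=y^q\rangle\qquad\text{for }2q\le\rho<kq.$$
This group has infinite centre and is not virtually cyclic, so it has one end. For $\rho\ge kq$, the elements $x$, $y$ and $xy$ have finite order in $\Gamma_\rho$. So $\Gamma_\rho$ has at most one end, by (T1) and Corollary 2.2.

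Now let $X=\langle x^q\rangle$, a central subgroup of order $k$. Partition the edges at $X$ into $x$-edges and $y$-edges. Consider a segment of a cycle shorter than $kq$ between consecutive visits to $X$. It reads a word that is trivial in $C_q*C_q$, and no proper nonempty prefix is trivial there. So its first and last letters belong to the same free factor.

We therefore have a $(kq-1)$-local separation. It is essential, because the closed walk $(xy)^{kq/2}$ crosses it exactly once.

**Example 7.2 (Theorems 2(S) and 3 are sharp).** Let $P=C_2\wr C_{m+1}$ act on $\mathbb F_p^{m+1}$ by signed cyclic permutations of the coordinates, where $p$ is a large prime. Let $\Gamma=\mathbb F_p^{m+1}\rtimes P$, generated by $P\setminus\{1\}$ and the vectors $\pm e_i$. Its derived length is at most 3.

The elements whose vector has first coordinate $0$ form the separator of an essential $r$-local separation, with $r=p-1$ and order $k=|P|p^m=O_m(r^m)$.

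The action of $P$ is faithful and irreducible. So every nontrivial normal subgroup of $\Gamma$ contains $\mathbb F_p^{m+1}$, and has order greater than $k$. It also follows that, for large $p$, the group $\Gamma$ has no abelian normal subgroup with $m$ generators and index at most $\mu(m)$. Thus the conclusion of Theorem 3 fails.

For $m=1$ we have $k=8(r+1)$ and $|\Gamma|>kr$. Here condition (2) of Theorem 2 holds and condition (3) fails.

One quantitative question remains. The best exponent in Theorem 1(a), and in case (L) of Theorem 2, lies between $1$ and $\log_23$. I have not determined it.
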